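\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\st}{\mathsf{t}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sq}{\mathsf{q}}
\newcommand{\cc}{\mathsf{c}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

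\title[Vanishing-inertia limits of rate-independent systems]{A sharp characterization of vanishing-inertia limits for rate-independent systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The slow-loading limits of finite-dimensional mechanical systems with dry friction, nonconvex energy and possibly degenerate viscosity are characterized. An evolution is such a limit, up to a uniformly vanishing error in the force, if and only if it satisfies local stability and an energy balance with an explicit jump cost. Equivalently, it lifts to a curve in phase space made of rate-independent sliding and of orbits of the unscaled dynamics. This notion implies the Inertial Balanced and Inertial Virtual Viscosity notions of Riva, Scilla and Solombrino. It is in general strictly stronger, and it coincides with the latter in the absence of viscosity. The inertial Minimizing Movements scheme is shown to converge to these solutions under the optimal condition $\tau/\eps\to0$, with no semiconvexity of the energy and no artificial viscosity. Finally, the question whether the jump cost can be computed with the unregularized contact potential is answered in the negative for every degenerate viscosity operator.
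\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a finite-dimensional space, $\RR$ a coercive rate-independent dissipation potential and $\E$ a time-dependent energy. When $\E$ is not convex, solutions of
\begin{equation}\label{ris}
\partial\RR(\dot u(t))+D_x\E(t,u(t))\ni0\quad\text{in }[0,T],\qquad u(0)=u_0,
\end{equation}
may have to jump, and the inclusion does not say where they land. One way to decide is to restore the effects that were neglected. A vanishing viscosity leads to the parametrized solutions of Efendiev and Mielke \cite{EM} and to the Balanced Viscosity solutions of Mielke, Rossi and Savar\'e \cite{MRS}. If inertia is restored too, one has to let $\eps\to0$ in
\begin{equation}\label{dyn}
\begin{cases}
\eps^2\M\ddot u^\eps(t)+\eps\V\dot u^\eps(t)+\partial\RR(\dot u^\eps(t))+D_x\E(t,u^\eps(t))\ni f^\eps(t)\quad\text{for a.e. }t\in[0,T],\\
u^\eps(0)=u_0^\eps,\qquad \dot u^\eps(0)=u_1^\eps.
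\end{cases}
\end{equation}
The mass $\M$ is positive-definite, while the viscosity $\V$ is positive-semidefinite and may be zero. The usual problem has $f^\eps=0$; we also allow errors $f^\eps$ which vanish uniformly. The associated variational scheme, with time step $\tau$ such that $T/\tau\in\N$, starts from $u^0=u_0^\eps$, $u^{-1}=u_0^\eps-\tau u_1^\eps$ and selects $u^k$, for $k=1,\dots,T/\tau$, among the minimizers of
\begin{equation}\label{scheme}
x\mapsto\frac{\eps^2}{2\tau^2}|x-2u^{k-1}+u^{k-2}|_\M^2+\frac{\eps}{2\tau}|x-u^{k-1}|_\V^2+\frac12|x-u^{k-1}|^2_\B+\RR(x-u^{k-1})+\E(k\tau,x).
\end{equation}
Here $|x|_{\mathbb Q}^2=\scal{\mathbb Qx}{x}$, and $\B$ is a fixed positive-semidefinite artificial viscosity. We keep $\B$ only to cover the scheme of \cite{RSS}; the choice $\B=0$ is always allowed.

For convex energies, the limit of \eqref{dyn} was studied by Gidoni and Riva \cite{GR}. In the nonconvex case, Riva, Scilla and Solombrino \cite[Theorem 3.10]{RSS} proved convergence to \emph{Inertial Virtual Viscosity} (IVV) solutions, called \emph{Inertial Balanced Viscosity} (IBV) solutions if $\V$ is positive-definite. These satisfy local stability and an energy balance whose jump cost is built from regularizations of a contact potential $p_\V$. They obtained the same conclusion for \eqref{scheme} when $\tau/\eps^2$ is bounded, $\E$ is $\Lambda$-convex with a linear power control and, for degenerate $\V$, the operator $\B$ compensates the lack of convexity. In \cite{RSS2} they extended the theory to infinite dimension and reached the regime $\tau/\eps\to0$, for positive-definite $\V$ and $\Lambda$-convex $\E$.

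Three questions remain. The first is the range of validity of the scheme, in particular for degenerate $\V$. The second, raised in \cite[Remark 3.9]{RSS}, is whether the jump cost can be computed with $p_\V$ itself. The third is whether these notions capture all the information that survives in the limit. We answer them in the finite-dimensional setting of \cite{RSS}.

Set $\Psi:=\RR+\frac12|\cdot|_\V^2$ and $\Psi_\delta:=\Psi+\delta|\cdot|_\M$. We consider the jump cost
\begin{equation*}
\cc_t(u_1,u_2):=\lim_{\delta\searrow0}\ \inf\int_0^L\Psi(\dot v)+\Psi_\delta^*\big({-}\M\ddot v-D_x\E(t,v)\big)\d r,
\end{equation*}
where the infimum is over all $L>0$ and all curves from $u_1$ to $u_2$ which are at rest at both ends. We call the corresponding solutions of \eqref{ris} \emph{Inertial Exact Viscosity} (IEV) solutions, because they depend on the actual size of $\V$, whereas $p_\V$ does not change if $\V$ is multiplied by a positive number. Our results, contained in Theorem~\ref{main} and Section~\ref{sec:opt}, are the following.
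\begin{itemize}
\item IEV solutions are \emph{exactly} the limits of \eqref{dyn} with $f^\eps\to0$ uniformly. Their jumps consist of rate-independent sliding and of at most countably many orbits of the unscaled equation.
\item Every IEV solution is an IVV solution, and the converse holds if $\V=0$. With viscosity, there may be one IEV solution and a continuum of IBV solutions.
\item The scheme converges, up to subsequences, to IEV solutions whenever $\tau/\eps\to0$. This holds for every $\V$ and $\B$, under the same assumptions on $\E$ as in continuous time. The condition $\tau/\eps\to0$ cannot be weakened, even to obtain just IVV solutions.
\item For every $\V$ with nontrivial kernel there is a smooth energy for which the balance with the cost of $p_\V$ fails for a limit of \eqref{dyn} with $f^\eps=0$.
\end{itemize}

The main tool is the arclength reparametrization of \cite{EM,MRS}. As observed in \cite{RSS}, the second-order term is an obstacle to this technique. We overcome it by keeping the rescaled velocity $q=\eps\dot u^\eps$ as an additional unknown: although $q$ is not uniformly Lipschitz in the arclength, $|q|q$ is.

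Some other ingredients have precedents. For $\RR=0$, positive-definite $\V$ and isolated critical points, jumps were described by heteroclinic orbits by Agostiniani \cite{Ago} and by Scilla and Solombrino \cite{SS}; our cost is modelled on the one of \cite{SS}. For first-order systems, jumps are resolved into sliding and rate-dependent parts in \cite{MRS} and in \cite{RSV}. The idea of recovering all solutions from slightly perturbed approximate problems appears, for Energetic solutions, in the work of Mielke and Rindler \cite{MR}. Our compactness argument is finite-dimensional, and we make no claim in the framework of \cite{RSS2}.

\subsection{Plan of the paper}
Section~\ref{sec:setting} contains the assumptions and a lemma on functions of bounded variation. In Section~\ref{sec:IEV} we define the solutions and state the main theorem. Its continuous-time parts are proved in Section~\ref{sec:cont}, and its discrete part in Section~\ref{sec:discr}. Section~\ref{sec:opt} deals with optimality.

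\section{Notation and setting}\label{sec:setting}

The operators $\M,\V,\B\colon X\to X^*$ are symmetric. We endow $X$ with the scalar product induced by $\M$ and use it to identify $X^*$ with $X$. Thus, with no loss of generality, \emph{$\M$ is the identity} and $|\cdot|=|\cdot|_\M$. The letters $c,C$ denote positive constants which may change from line to line. We write
\begin{equation*}
F(t,x):=-D_x\E(t,x),\qquad \Delta_t(u_1,u_2):=\E(t,u_1)-\E(t,u_2),\qquad \phi(r):=3r^2-2r^3.
\end{equation*}

\subsection{Main assumptions}
Throughout the paper we assume:
\begin{itemize}
\item[(R1)] $\RR\colon X\to[0,+\infty)$ is convex and positively one-homogeneous, and $\alpha_*|v|\le\RR(v)\le\alpha^*|v|$ for some $\alpha^*\ge\alpha_*>0$.
\end{itemize}
Then $\RR$ is the support function of the compact convex set $K^*:=\partial\RR(0)$, and
\begin{equation}\label{subdiff}
\partial\RR(v)=\{\xi\in K^*\mid\scal{\xi}{v}=\RR(v)\}\subseteq\partial\RR(\lambda v)\quad\text{for every }\lambda\ge0.
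\end{equation}
On the energy $\E\colon[0,T]\times X\to[0,+\infty)$ we assume:
\begin{itemize}
\item[(E1)] $\E(\cdot,x)$ is absolutely continuous for every $x$;
\item[(E2)] $\E(t,\cdot)$ is differentiable for every $t$, and $F$ is continuous on $[0,T]\times X$;
\item[(E3)] $|\partial_t\E(t,x)|\le\beta(\E(t,x))m(t)$ for a.e. $t$ and all $x$, where $0\le m\in L^1(0,T)$, the function $\beta\ge0$ is continuous and nondecreasing, and $G(y):=\int_0^y(1+\beta)^{-1}$ is unbounded;
\item[(E4)] for every $\rho>0$ there is $m_\rho\in L^1(0,T)$ such that, for a.e. $t$, the map $\partial_t\E(t,\cdot)$ is $m_\rho(t)$-Lipschitz on $\{|x|\le\rho\}$.
\end{itemize}
These are the continuous-time assumptions of \cite{RSS}, except that the unboundedness of $G$ is not displayed there. It is automatic if $\beta$ is affine, as required for the scheme in \cite{RSS,RSS2}. We need it only to derive a priori bounds from the Gr\"onwall-type implication
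\begin{equation}\label{gronwall}
\dot H\le\beta(H)m\ \text{ a.e. in }[t_1,t_2]\quad\Longrightarrow\quad G(H(t_2))\le G(H(t_1))+\int_{t_1}^{t_2}m\d t,
\end{equation}
valid for absolutely continuous $H\ge0$. Solutions of \eqref{dyn} are understood in $W^{2,\infty}(0,T;X)$.

\subsection{Parametrizations of functions of bounded variation}
For $u\in BV([0,T];X)$ we denote by $u^\pm$ the one-sided limits, with $u^-(0):=u(0)$ and $u^+(T):=u(T)$. We let $J_u$ be the set of discontinuity points and $J_u^{\rm e}:=\{u^-\ne u^+\}$. The continuous part of $u$ is $u_{\rm co}$. Its $\RR$-variation $V_\RR(u_{\rm co};t_1,t_2)$ is the supremum of $\sum_i\RR(u_{\rm co}(r_i)-u_{\rm co}(r_{i-1}))$ over the partitions of $[t_1,t_2]$.

A \emph{parametrization} of $u$ is a Lipschitz map $(\st,\su)\colon[0,S]\to[0,T]\times X$, with $\st$ nondecreasing and onto, such that
\begin{equation*}
u^\pm(t)=\su(s^\pm(t))\quad\text{for every }t\in[0,T],\qquad\text{where }[s^-(t),s^+(t)]:=\st^{-1}(t).
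\end{equation*}
We call $\Pi$ the union of the nondegenerate intervals $\st^{-1}(t)$. A prime denotes $\mathrm d/\mathrm ds$.

\begin{lemma}\label{lem:param}
Let $(\st,\su)$ be a parametrization of $u$. For $0\le a\le b\le S$,
\begin{equation}\label{chain}
\E(\st(b),\su(b))-\E(\st(a),\su(a))=\int_{\st(a)}^{\st(b)}\partial_t\E(t,u(t))\d t-\int_a^b\scal{F(\st,\su)}{\su'}\d s.
\end{equation}
Moreover, if $t_1\le t_2$ and $A:=[s^-(t_1),s^+(t_2)]\setminus\Pi$, then $V_\RR(u_{\rm co};t_1,t_2)=\int_A\RR(\su')\d s$ and
\begin{multline}\label{defect}
\E(t_2,u^+(t_2))+V_\RR(u_{\rm co};t_1,t_2)+\sum_{t\in J_u^{\rm e}\cap[t_1,t_2]}\Delta_t(u^-(t),u^+(t))\\
-\E(t_1,u^-(t_1))-\int_{t_1}^{t_2}\partial_t\E(t,u(t))\d t=\int_A\RR(\su')-\scal{F(\st,\su)}{\su'}\d s.
\end{multline}
\end{lemma}

\begin{proof}
Along a partition of $[a,b]$, split each increment of $\E(\st,\su)$ into an increment in time and one in space. As the mesh vanishes, the two sums converge to the two terms on the right of \eqref{chain}, by (E1), (E4) and by (E2) respectively.

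Since $u^+(t_2)-u^-(t_1)=\int_{\st^{-1}([t_1,t_2])}\su'\d s$, the derivative of $u$ is the image of the measure $\su'\d s$ under $\st$. The part coming from $\Pi$ is atomic. Outside $\Pi$ the map $\st$ is injective, so the remaining part has no atoms and its $\RR$-variation is the image of $\RR(\su')\d s$. This gives the formula for $V_\RR$. Finally, the integral of $\scal{F(\st,\su)}{\su'}$ over $\st^{-1}(t)$ is $\Delta_t(u^-(t),u^+(t))$, so \eqref{defect} follows from \eqref{chain}.
\end{proof}

\section{Inertial Exact Viscosity solutions}\label{sec:IEV}

Given a family of costs $c_t$, we consider functions $u\in BV([0,T];X)$ with $u(0)=u_0$ which satisfy the local stability condition
\begin{equation}\label{LS}
F(t,u(t))\in K^*\quad\text{for every }t\in[0,T]\setminus J_u
\end{equation}
and, for all $0\le t_1\le t_2\le T$, the energy balance
\begin{multline}\label{EB}
\E(t_2,u^+(t_2))+V_\RR(u_{\rm co};t_1,t_2)+\sum_{t\in J_u^{\rm e}\cap[t_1,t_2]}c_t(u^-(t),u^+(t))\\
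=\E(t_1,u^-(t_1))+\int_{t_1}^{t_2}\partial_t\E(t,u(t))\d t.
\end{multline}
Let $\mathcal A(u_1,u_2)$ be the set of curves $v\in W^{2,\infty}(0,L;X)$, with arbitrary $L>0$, such that $v(0)=u_1$, $v(L)=u_2$ and $\dot v(0)=\dot v(L)=0$. For fixed $t$ we put $w_v:=F(t,v)-\ddot v$, so that
\begin{equation}\label{work}
\int_0^L\scal{w_v}{\dot v}\d r=\Delta_t(u_1,u_2)\quad\text{for every }v\in\mathcal A(u_1,u_2).
\end{equation}

\subsection{Contact potentials and IVV solutions}
We recall the definitions of \cite[Section 3]{RSS}. With $\RR_\eps:=\RR+\frac\eps2|\cdot|_\V^2$, the \emph{contact potential} is
\begin{equation*}
p_\V(v,w):=\inf_{\eps>0}\big(\RR_\eps(v)+\RR_\eps^*(w)\big).
\end{equation*}
It is finite exactly when $w\in K^*+\V X$. The set $RCP_\V$ of \emph{regularized contact potentials} consists of the continuous maps $p\colon X\times X\to[0,+\infty)$, positively one-homogeneous in $v$ and convex in $w$, such that for some $L_p>0$
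\begin{equation}\label{RCP}
\max\{\RR(v),\scal wv\}\le p(v,w)\le p_\V(v,w),\qquad|p(v,w_1)-p(v,w_2)|\le L_p|v||w_1-w_2|.
\end{equation}
It is nonempty by \cite[Proposition 3.4]{RSS}. For $p\in RCP_\V\cup\{p_\V\}$ one sets
\begin{equation*}
c_t^{\M,p}(u_1,u_2):=\inf\Big\{\int_0^Lp(\dot v,w_v)\d r\ \Big|\ v\in\mathcal A(u_1,u_2),\ L\in2\N,\ \|\ddot v\|_\infty\le\overline C\Big\},
\end{equation*}
and $c_t^{\M,\V}:=\sup_{p\in RCP_\V}c_t^{\M,p}$. Here $\overline C>0$ is a large constant depending on the data; see Remark~\ref{rmk:C}. For $p\in RCP_\V$ the condition $L\in2\N$ is immaterial, since $p(0,\cdot)=0$ and curves can be extended by constants.

An \emph{IVV solution} is a function satisfying $u(0)=u_0$, \eqref{LS} and \eqref{EB} with $c_t=c_t^{\M,\V}$. If $\V$ is positive-definite, then $p_\V\in RCP_\V$, so $c_t^{\M,\V}=c_t^{\M,p_\V}$, and one speaks of an \emph{IBV solution}.

\subsection{The exact cost}
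Recall that $\Psi=\RR_1$ and $\Psi_\delta=\Psi+\delta|\cdot|$. For $\delta\ge0$, the inf-convolution formula gives
\begin{equation}\label{conj}
\Psi_\delta^*(w)=\min_{|f|\le\delta}\Psi^*(w+f)=\min\Big\{\tfrac12|z|_\V^2\ \Big|\ z\in\V X,\ \dist(w-\V z,K^*)\le\delta\Big\},
\end{equation}
with $\min\emptyset=+\infty$. When the value is finite, the optimal $z$ is unique, hence a Borel function of $w$.

\begin{defi}
For $\delta\ge0$ let
\begin{equation*}
\cc_t^\delta(u_1,u_2):=\inf_{v\in\mathcal A(u_1,u_2)}\int_0^L\Psi(\dot v)+\Psi_\delta^*(w_v)\d r,\qquad \cc_t:=\sup_{\delta>0}\cc_t^\delta=\lim_{\delta\searrow0}\cc_t^\delta.
\end{equation*}
An \emph{IEV solution} of \eqref{ris} is a function $u\in BV([0,T];X)$, continuous at $T$, which satisfies $u(0)=u_0$, \eqref{LS} and \eqref{EB} with $c_t=\cc_t$.
\end{defi}

Continuity at $T$ is a normalization. At the final time the system may be caught in the middle of a jump, so convergence can only be asserted on $[0,T)$; see Remark~\ref{rmk:T}.

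\subsection{Parametrized solutions}

\begin{defi}\label{def:PS}
A continuous map $(\st,\su,\sq)\colon[0,S]\to[0,T]\times X\times X$ with $\sq(0)=\sq(S)=0$ is a \emph{parametrized solution} if:
\begin{itemize}
\item[\rm(P1)] $\st$ and $\su$ are Lipschitz, with $\st'\ge0$ and $\st'+\RR(\su')=1$ a.e.;
\item[\rm(P2)] $F(\st,\su)\in\partial\RR(\su')$ a.e. in $Z:=\{\sq=0\}$;
\item[\rm(P3)] on each connected component $(a,b)$ of $\{\sq\ne0\}$ the function $\st$ has a constant value $t$, and there is an increasing $C^1$ diffeomorphism $\sigma$ from an open, possibly unbounded, interval onto $(a,b)$ such that $v:=\su\circ\sigma$ is of class $W^{2,\infty}$, $\dot v=\sq\circ\sigma$, and
\begin{equation}\label{flight}
\ddot v+\V\dot v+\partial\RR(\dot v)\ni F(t,v)\quad\text{a.e.}
\end{equation}
\end{itemize}
The curves $v$ in {\rm(P3)} are called \emph{flights}. If $\st\equiv t$, we speak of a \emph{transition} at time $t$ from $\su(0)$ to $\su(S)$, of length $S$.

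We denote by $\mathcal S$ the set of all $u\in BV([0,T];X)$, continuous at $T$ and with $u(0)=u_0$, for which there is a parametrized solution such that $(\st,\su)$ is a parametrization of $u$.
\end{defi}

\begin{lemma}\label{lem:PS}
Every parametrized solution has the following properties.
\begin{itemize}
\item[\rm(i)] One has $\scal{\V\sq}{\su'}\ge0$ a.e. and, for $a\in Z$ and $b\ge a$,
\begin{equation}\label{energyPS}
\frac12|\sq(b)|^2+\int_a^b\RR(\su')+\scal{\V\sq}{\su'}\d s=\int_a^b\scal{F(\st,\su)}{\su'}\d s.
\end{equation}
In particular, a transition from $u_1$ to $u_2$ has length at most $\Delta_t(u_1,u_2)$.
\item[\rm(ii)] Its restriction to a nonempty level set $\st^{-1}(t)$ is, after a shift of $s$, a transition. The level set is a single point if $\su$ has the same value at its two ends.
\item[\rm(iii)] If $s_0\in Z$ and $F(\st(s_0),\su(s_0))\notin K^*$, then $s_0$ is isolated in $Z$, and the adjacent flights reach or leave it in finite time.
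\end{itemize}
\end{lemma}

\begin{proof}
(i) Where $\sq\neq0$, the vector $\su'$ is a positive multiple of $\sq$. Testing \eqref{flight} with $\dot v$ gives \eqref{energyPS} on each component of $\{\sq\neq0\}$, and on each initial part of one. On $Z$ the two integrands agree a.e. by (P2). We conclude by summation.

(ii) The ends of $\st^{-1}(t)$ lie in $Z$, because $\st$ is constant near each point where $\sq\ne0$. The second claim follows from (i).

(iii) Choose $e$ with $\scal{F(\st(s_0),\su(s_0))}{e}>\RR(e)$. By \eqref{flight} there are $\gamma>0$ and an interval $U\ni s_0$, open in $[0,S]$, such that flights satisfy $\scal{\ddot v}{e}\ge\gamma$ while $\sigma\in U$. Hence no flight has both ends in $U$. So $Z\cap U$ is an interval, and it is negligible by (P2) if $U$ is small. Since $\dot v$ is bounded, flights spend a finite time in $U$.
\end{proof}

\begin{rmk}\label{rmk:C}
Let $u\in\mathcal S$ and $H(s):=\frac12|\sq(s)|^2+\E(\st(s),\su(s))+\int_0^s\RR(\su')$. By \eqref{chain} and \eqref{energyPS}, $H$ is absolutely continuous and $H'\le\beta(H)m(\st)\st'$. Therefore $G(H)\le G(\E(0,u_0))+\|m\|_1$. It follows that $\su$, $\sq$ and, by \eqref{flight}, the accelerations of all flights are bounded in terms of the data. \emph{All we require of $\overline C$ is that it bounds these accelerations.} The flights constructed in Proposition~\ref{prop:comp} inherit any bound on the rescaled accelerations of the approximations. So the constant chosen in \cite{RSS} is admissible for the limits considered there.
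\end{rmk}

We can now state the main result.

\begin{thm}\label{main}
Assume {\rm(R1)} and {\rm(E1)--(E4)}. Let $\V$ and $\B$ be positive-semidefinite, and let $u_0^\eps\to u_0$, $\eps u_1^\eps\to0$.
\begin{itemize}
\item[\rm(I)] If $\eps_j\to0$ and $\|f^{\eps_j}\|_\infty\to0$, every sequence of solutions $u^{\eps_j}$ of \eqref{dyn} has a subsequence converging pointwise in $[0,T)$ to an IEV solution.
\item[\rm(II)] If $\eps_j\to0$ and $\tau_j/\eps_j\to0$, the same holds for the piecewise affine interpolants $\widehat u_{\tau_j,\eps_j}$ of any solutions of the scheme \eqref{scheme}.
\item[\rm(III)] Conversely, for every IEV solution $u$ there are forces $f^\eps$ and solutions $u^\eps$ of the inclusion in \eqref{dyn}, with $u^\eps(0)=u_0$ and $\dot u^\eps(0)=0$, such that $\|f^\eps\|_\infty\to0$ and $u^\eps(t)\to u(t)$ for every $t\notin J_u$ as $\eps\to0$.
\item[\rm(IV)] The set of IEV solutions is $\mathcal S$.
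\item[\rm(V)] Every IEV solution is an IVV solution, hence an IBV solution if $\V$ is positive-definite. If $\V=0$, every IVV solution which is continuous at $T$ is an IEV solution.
\end{itemize}
\end{thm}

\section{Continuous slow-loading limit}\label{sec:cont}

\subsection{Compactness in phase space}
The next proposition is written in the fast time $r$. We shall apply it to dynamic solutions, to discrete solutions, and to almost optimal curves for the costs.

\begin{prop}\label{prop:comp}
Let $t_0\in[0,T)$, $0<\eps_j\to0$ and $0<L_j\le(T-t_0)/\eps_j$. Let $v_j\in W^{2,\infty}(0,L_j;X)$ solve
\begin{equation}\label{approx}
\ddot v_j+\V\dot v_j+\xi_j=F(t_0+\eps_jr,v_j)+g_j,\qquad\xi_j\in K^*\quad\text{a.e.},
\end{equation}
with $\xi_j,g_j$ measurable, and assume that
\begin{gather}
\dot v_j(0)\to0,\qquad\|v_j\|_\infty+\|\dot v_j\|_\infty+\|\dot v_j\|_1\le C,\label{A1}\\
\int_0^{L_j}\RR(\dot v_j)-\scal{\xi_j}{\dot v_j}\d r\to0,\qquad\int_0^{L_j}|g_j|(\eps_j+|\dot v_j|)\d r\to0.\label{A2}
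\end{gather}
Put $s_j(r):=\eps_jr+\int_0^r\RR(\dot v_j)$ and $S_j:=s_j(L_j)$. Define
\begin{equation*}
(\st_j,\su_j,\sq_j)(s_j(r)):=(t_0+\eps_jr,v_j(r),\dot v_j(r)),
\end{equation*}
and extend these maps by constants for $s>S_j$. Then, along a subsequence, $S_j\to S$ and $(\st_j,\su_j,\sq_j)\to(\st,\su,\sq)$ uniformly. The function $\st$ is locally constant in $\{\sq\ne0\}$. For every $S'\le S$ with $\sq(S')=0$, the limit is a parametrized solution on $[0,S']$.
\end{prop}

\begin{proof}
Note that $\dot s_j=\eps_j+\RR(\dot v_j)$ is comparable with $\eps_j+|\dot v_j|$, and that $y_j:=\ddot v_j-g_j$ satisfies $|y_j|\le\Gamma$ for some $\Gamma>0$ independent of $j$.

\emph{Step 1: convergence.} The numbers $S_j$ are bounded, and $\st_j'+\RR(\su_j')=1$ in $(0,S_j)$. So $\st_j$ and $\su_j$ are equi-Lipschitz. Moreover
\begin{equation*}
\Big|\frac{\mathrm d}{\mathrm dr}\big(|\dot v_j|\dot v_j\big)\Big|\le2|\dot v_j||\ddot v_j|\le C\dot s_j+2|g_j||\dot v_j|.
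\end{equation*}
By \eqref{A2}, the increment of $|\sq_j|\sq_j$ over any $[a,b]$ is at most $C(b-a)+o(1)$, uniformly in $a,b$. The map $q\mapsto|q|q$ is a homeomorphism of $X$, so the Ascoli--Arzel\`a argument yields uniform convergence along a subsequence. In the limit $|\sq|^2$ is Lipschitz, $\sq(0)=0$ and, by convexity,
\begin{equation}\label{le1}
\st'\ge0,\qquad\st'+\RR(\su')\le1\quad\text{a.e.}
\end{equation}

\emph{Step 2: flights.} Let $(a,b)$ be a component of $\{\sq\ne0\}\cap(0,S)$, and let $r_j:=s_j^{-1}$. Locally uniformly in $(a,b)$,
\begin{equation*}
r_j'=\frac1{\eps_j+\RR(\sq_j)}\to\frac1{\RR(\sq)},\qquad\st_j'=\eps_jr_j'\to0,\qquad\su_j'=\sq_jr_j'\to\frac{\sq}{\RR(\sq)}.
\end{equation*}
Thus $\st$ has a constant value $t$ in $(a,b)$, and $\RR(\su')=1$ there. Fix $s_0\in(a,b)$, let $\sigma\colon I\to(a,b)$ be the inverse of $s\mapsto\int_{s_0}^s1/\RR(\sq)$, and set $v:=\su\circ\sigma$. After a translation of $r$ by $r_j(s_0)$, we have $s_j\to\sigma$, $v_j\to v$ and $\dot v_j\to\sq\circ\sigma=\dot v$ locally uniformly in $I$.

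On compact subsets of $I$ the speeds $|\dot v_j|$ are bounded away from zero for large $j$, so $g_j\to0$ in $L^1_{\rm loc}(I)$. Let $\xi$ be a local weak$^*$ limit point of $\xi_j$. Then $\xi\in K^*$ and $\ddot v+\V\dot v+\xi=F(t,v)$. By \eqref{A2} we also have $\scal{\xi}{\dot v}=\RR(\dot v)$ a.e. This proves (P3).

\emph{Step 3: stability at rest.} Let $s_0\in(0,S)$ satisfy $\sq(s_0)=0$ and $F(\st(s_0),\su(s_0))\notin K^*$. We claim that $s_0$ is an isolated zero of $\sq$. Choose a unit vector $e$ with $\scal{F(\st(s_0),\su(s_0))}e>\RR(e)$. By \eqref{approx} and uniform convergence, there are $\gamma\in(0,\Gamma]$ and an open interval $U\ni s_0$ such that, for large $j$, one has $\scal{y_j}e\ge\gamma$ whenever $s_j(r)\in U$. Let $\mu:=\gamma/\Gamma$ and consider the $C^1$ functions
\begin{equation*}
\Phi(q):=\big(\mu|q|+|\scal qe|\big)\scal qe,\qquad\Phi_j(q):=\Phi(q)+\eps_j\scal qe.
\end{equation*}
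We have
\begin{equation*}
\nabla\Phi_j(q)=\big(\eps_j+\mu|q|+2|\scal qe|\big)e+\mu\scal qe\frac q{|q|},
\end{equation*}
where the last term is zero at $q=0$. Hence $|\nabla\Phi_j(q)|\le4(\eps_j+|q|)$ and, whenever $s_j(r)\in U$,
\begin{equation*}
\scal{\nabla\Phi_j(q)}{y_j}\ge\gamma(\eps_j+\mu|q|)+(2\gamma-\mu\Gamma)|\scal qe|\ge\gamma\mu(\eps_j+|q|).
\end{equation*}
It follows that $\frac{\mathrm d}{\mathrm dr}\Phi_j(\dot v_j)\ge c\dot s_j-4|g_j|(\eps_j+|\dot v_j|)$ for these $r$. Integrating and using \eqref{A2}, we get
\begin{equation*}
\Phi(\sq(b))-\Phi(\sq(a))\ge c(b-a)\quad\text{for }a<b\text{ in }U.
\end{equation*}
So $\sq$ vanishes only once in $U$, as claimed. Isolated points are countable, hence $F(\st,\su)\in K^*$ a.e. in $Z=\{\sq=0\}\cap[0,S]$.

\emph{Step 4: the flow rule.} Test \eqref{approx} with $\dot v_j$, and use \eqref{A2} and $\RR(\su_j')=1-\st_j'$. For $0\le a<b<S$ we obtain
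\begin{equation*}
\frac12|\sq_j(b)|^2-\frac12|\sq_j(a)|^2+\int_a^b1-\st_j'+\scal{\V\sq_j-F(\st_j,\su_j)}{\su_j'}\d s\to0.
\end{equation*}
The derivatives $\st_j',\su_j'$ converge weakly$^*$, and the other factors converge uniformly. Therefore
\begin{equation*}
\big(\tfrac12|\sq|^2\big)'+1-\st'+\scal{\V\sq-F(\st,\su)}{\su'}=0\quad\text{a.e. in }(0,S).
\end{equation*}
The first term vanishes a.e. in $Z$. There, Step 3 and \eqref{le1} give
\begin{equation*}
1-\st'=\scal{F(\st,\su)}{\su'}\le\RR(\su')\le1-\st'.
\end{equation*}
Equality holds throughout. By \eqref{subdiff} this proves (P2), and it completes the proof of (P1).
\end{proof}

\begin{cor}\label{cor:comp}
Suppose in addition that $t_0=0$, $L_j=T/\eps_j$ and $v_j(0)\to u_0$. Then a subsequence of $t\mapsto v_j(t/\eps_j)$ converges pointwise in $[0,T)$, and uniformly on compact subsets of $[0,T)\setminus J_u$, to some $u\in\mathcal S$.
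\end{cor}

\begin{proof}
Let $S':=\min\st^{-1}(T)$. Since $\st$ is not constant near $S'$, we have $\sq(S')=0$. By Helly's theorem we may assume that $s_j(t/\eps_j)$ converges for all $t$ to a nondecreasing function $s(t)$, with $s(0)=0$ and $\st(s(t))=t$. Put $u(t):=\su(s(t))$ for $t<T$, and $u(T):=\su(S')$. Then $u$ is continuous at $T$, and the restriction of $(\st,\su)$ to $[0,S']$ is a parametrization of $u$. So $u\in\mathcal S$, and $v_j(t/\eps_j)=\su_j(s_j(t/\eps_j))\to u(t)$ for $t<T$.

If $t_j\to t\in[0,T)\setminus J_u$, the limit points of $s_j(t_j/\eps_j)$ lie in $\st^{-1}(t)$, which is a single point by Lemma~\ref{lem:PS}(ii). This gives the uniform convergence.
\end{proof}

\subsection{Reverse approximation}
We now follow a given parametrized solution by finitely many motions, each starting and ending at rest.

\begin{prop}\label{prop:rec}
Let $(\st,\su,\sq)$ be a parametrized solution on $[0,S]$, with $S>0$, and let $\eta>0$. There is $L_\eta\ge0$ with the following property. For every $\eps>0$ there exist $L\ge(\st(S)-\st(0))/\eps$, a curve $v\in W^{2,\infty}(0,L;X)$, and measurable maps $\sigma\colon[0,L]\to[0,S]$ and $f\colon[0,L]\to X$ such that
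\begin{gather}
v(0)=\su(0),\qquad\dot v(0)=\dot v(L)=0,\qquad|v(L)-\su(S)|\le\eta,\label{rec1}\\
|v(r)-\su(\sigma(r))|\le\eta,\qquad|\st(0)+\eps r-\st(\sigma(r))|\le\eta+\eps L_\eta\quad\text{for all }r,\label{rec2}\\
\ddot v+\V\dot v+\partial\RR(\dot v)\ni F(\st(\sigma),\su(\sigma))+f,\qquad|f|\le\eta\quad\text{a.e.}\label{rec3}
\end{gather}
If the accelerations of the flights are bounded by $\overline C\ge\eta$, then $\|\ddot v\|_\infty\le\overline C$.
\end{prop}

\begin{proof}
Fix $\kappa\in(0,S)$. In this proof $C$ is independent of $\kappa$ and $\eps$. Select $n\ge0$ components of $\{\sq\ne0\}$ so that the others have total length at most $\kappa$. Divide the complement of the selected components into finitely many intervals $I$ of length at most $\kappa$. Denoting by $c_I$ the mean of $\su'$ on $I$, we can make the division so fine that
\begin{equation*}
\sum_I\int_I|\su'-c_I|\d s\le\kappa.
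\end{equation*}
To each piece we attach a \emph{block}, that is, a $W^{2,\infty}$ curve $y$ on a compact interval, at rest at both ends, together with a choice of $\sigma$.

\emph{Step 1: sliding blocks.} Let $I$ have endpoints $a<b$. If $|I\cap Z|=0$, then $\st$ is constant on $I$; we attach no block and put $d_I:=0$. Otherwise choose $s_I\in I\cap Z$ at which $\su$ is differentiable, (P2) holds, and $|\su'(s_I)-c_I|$ does not exceed the mean of $|\su'-c_I|$ over $I\cap Z$. Put $d_I:=|I\cap Z|\,\su'(s_I)$. Then $|d_I|\le C\kappa$ and
\begin{equation}\label{drift}
\sum_I\Big|d_I-\int_I\su'\d s\Big|\le\sum_I\Big(2\int_{I\cap Z}|\su'-c_I|\d s+\int_{I\setminus Z}|\su'|\d s\Big)\le C\kappa.
\end{equation}
The block has duration $\ell:=1+(\st(b)-\st(a))/\eps$ and is given by $y(r):=\phi(r/\ell)d_I$ and $\sigma\equiv s_I$. We have $|\dot y|+|\ddot y|\le C\kappa$, and $F(\st(s_I),\su(s_I))\in\partial\RR(\dot y)$ by \eqref{subdiff}. So $y$ satisfies the inclusion in \eqref{rec3} with $|f|\le C\kappa$.

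\emph{Step 2: flight blocks.} Let $(a,b)$ be a selected component and $z\colon(r_-,r_+)\to X$ its flight, at time $t$. Put $\xi:=F(t,z)-\V\dot z-\ddot z\in\partial\RR(\dot z)$. If $r_\pm$ are finite, the block is $z$ itself, with the map $\sigma$ of (P3) and $f=0$.

Suppose that $r_+=+\infty$. For a.e. $r$, the function $\RR(\dot z(\cdot))-\scal{\xi(r)}{\dot z(\cdot)}$ is differentiable and minimal at $r$. Hence $\scal{\xi}{\ddot z}=\frac{\mathrm d}{\mathrm dr}\RR(\dot z)$ a.e. Setting $F_+:=F(t,\su(b))$, we get
\begin{equation*}
\int_r^{r+1}|\ddot z|^2=\Big[\scal{F_+}{\dot z}-\Psi(\dot z)\Big]_r^{r+1}+\int_r^{r+1}\scal{F(t,z)-F_+}{\ddot z}\to0\quad\text{as }r\to+\infty,
\end{equation*}
because $(z,\dot z)\to(\su(b),0)$ and $\ddot z$ is bounded. So there are arbitrarily large $r_0$ at which \eqref{flight} holds and
\begin{equation*}
|z(r_0)-\su(b)|+|\dot z(r_0)|+|\ddot z(r_0)|\le\kappa/n.
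\end{equation*}
We keep $z$ up to such an $r_0$, and continue it on $[r_0,r_0+1]$ with velocity $\dot y(r):=(r_0+1-r)\dot z(r_0)$ and $\sigma\equiv\sigma(r_0)$. On this arc $\xi(r_0)\in\partial\RR(\dot y)$ by \eqref{subdiff}. So the inclusion in \eqref{rec3} holds there with
\begin{equation*}
f=\ddot y-\ddot z(r_0)+\V(\dot y-\dot z(r_0)),\qquad|f|+|\ddot y|\le C\kappa.
\end{equation*}
If $r_-=-\infty$, we modify the other end in the same way. In all cases $|y-\su(\sigma)|\le\kappa/n$, and the endpoints of $y$ are within $2\kappa/n$ of $\su(a)$ and $\su(b)$. The duration of the block does not depend on $\eps$.

\emph{Step 3: concatenation.} Starting from $\su(0)$, join the blocks in their natural order, translating them in time and space so that the resulting curve $v$ is continuous. Then $v\in W^{2,\infty}$, since the blocks are at rest at their ends. The inclusion in \eqref{rec3} is not affected by translations. By \eqref{drift} and Step 2, the translation errors add up to at most $C\kappa$. Hence $|v-\su(\sigma)|\le C\kappa$ and $|v(L)-\su(S)|\le C\kappa$.

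For a piece with endpoints $a<b$, the duration of the block exceeds $(\st(b)-\st(a))/\eps$ by a nonnegative amount independent of $\eps$. Let $L_\eta$ be the sum of these amounts. During that block, both $\st(0)+\eps r$ and $\st(\sigma(r))$ lie in $[\st(a),\st(b)+\eps L_\eta]$, and $\st(b)-\st(a)\le\kappa$. All the assertions follow by taking $\kappa$ small.
\end{proof}

\subsection{Characterization of the jumps}

\begin{prop}\label{prop:jump}
Let $t\in[0,T)$, $u_1\ne u_2$ and $F(t,u_2)\in K^*$. Write $\Delta:=\Delta_t(u_1,u_2)$.
\begin{itemize}
\item[\rm(i)] One has $\cc_t(u_1,u_2)\ge\Delta$ and $c_t^{\M,\V}(u_1,u_2)\ge\Delta$.
\item[\rm(ii)] If there is a transition at time $t$ from $u_1$ to $u_2$, then $\cc_t(u_1,u_2)=\Delta$. If the accelerations of its flights are bounded by $\overline C$, then also $c_t^{\M,\V}(u_1,u_2)=\Delta$.
\item[\rm(iii)] A transition at time $t$ from $u_1$ to $u_2$ exists if $\cc_t(u_1,u_2)=\Delta$, or if $\V=0$ and $c_t^{\M,0}(u_1,u_2)=\Delta$.
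\end{itemize}
\end{prop}

\begin{proof}
(i) The second inequality follows from \eqref{work} and \eqref{RCP}. For the first, Fenchel's inequality for $\Psi_\delta$ gives
\begin{equation*}
\scal w{v}\le\Psi(v)+\delta|v|+\Psi_\delta^*(w)\le(1+\delta/\alpha_*)\big(\Psi(v)+\Psi_\delta^*(w)\big).
\end{equation*}
Thus $\Delta\le(1+\delta/\alpha_*)\cc_t^\delta(u_1,u_2)$, and we let $\delta\to0$.

(ii) Apply Proposition~\ref{prop:rec} to the transition, with $\eps=1$; below, $o(1)$ refers to $\eta\to0$. By \eqref{rec2}, \eqref{rec3} and the continuity of $F$, there is $\tilde f$ with $\|\tilde f\|_\infty=o(1)$ such that $w_v+\tilde f\in\partial\Psi(\dot v)$ a.e. Equivalently,
\begin{equation*}
\Psi(\dot v)+\Psi^*(w_v+\tilde f)=\scal{w_v+\tilde f}{\dot v}.
\end{equation*}
Integrating and using \eqref{work}, we find $(\alpha_*-o(1))\|\dot v\|_1\le\E(t,u_1)$. So $\|\dot v\|_1$ is bounded, and
\begin{equation}\label{almostopt}
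\int\Psi(\dot v)+\Psi^*(w_v+\tilde f)\d r=\Delta+o(1).
\end{equation}
Extend $v$ by $v(L+r):=v(L)+\phi(r)(u_2-v(L))$ for $r\in[0,1]$, and set $\tilde f:=F(t,u_2)-w_v$ on this arc. There $|\dot v|+|\ddot v|+|\tilde f|=o(1)$, and $\Psi^*(w_v+\tilde f)=0$ because $F(t,u_2)\in K^*$. Now $v\in\mathcal A(u_1,u_2)$, and \eqref{almostopt} still holds.

By \eqref{conj} we deduce $\cc_t^\delta(u_1,u_2)\le\Delta$ for every $\delta>0$. For $p\in RCP_\V$, \eqref{RCP} and the definition of $p_\V$ give
\begin{equation*}
p(\dot v,w_v)\le\Psi(\dot v)+\Psi^*(w_v+\tilde f)+L_p|\dot v||\tilde f|.
\end{equation*}
Under the additional assumption we have $\|\ddot v\|_\infty\le\overline C$ for small $\eta$, so $c_t^{\M,p}(u_1,u_2)\le\Delta$.

(iii) It is enough to find $v_j\in\mathcal A(u_1,u_2)$, defined on $[0,L_j]$ and satisfying \eqref{A1}, and measurable $\xi_j\in K^*$, such that $\bar g_j:=\ddot v_j+\V\dot v_j+\xi_j-F(t,v_j)$ obeys
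\begin{equation}\label{frozen}
\int_0^{L_j}\RR(\dot v_j)-\scal{\xi_j}{\dot v_j}+|\bar g_j||\dot v_j|\d r\to0.
\end{equation}
Indeed, choose then $\eps_j>0$ with $\eps_jL_j\le T-t$ and $\eps_j(1+L_j+\|\bar g_j\|_1)\to0$. The difference $F(t,v_j)-F(t+\eps_jr,v_j)$ vanishes uniformly, so Proposition~\ref{prop:comp} applies with $t_0=t$. Its limit satisfies $\st\equiv t$, $\su(0)=u_1$, $\su(S)=u_2$ and $\sq(S)=0$, so it is the required transition.

Suppose that $\cc_t(u_1,u_2)=\Delta$. Take $v_j\in\mathcal A(u_1,u_2)$ such that, with $w_j:=w_{v_j}$,
\begin{equation*}
\int_0^{L_j}\Psi(\dot v_j)+\Psi_{1/j}^*(w_j)\d r\le\Delta+1/j.
\end{equation*}
Then $\|\dot v_j\|_1$ and $\|v_j\|_\infty$ are bounded. By \eqref{conj} we can write, measurably, $w_j=\xi_j+\V z_j-f_j$ with $\xi_j\in K^*$, $|f_j|\le1/j$ and $\Psi_{1/j}^*(w_j)=\frac12|z_j|_\V^2$. Subtracting \eqref{work}, we obtain
\begin{equation}\label{gap}
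\int_0^{L_j}\RR(\dot v_j)-\scal{\xi_j}{\dot v_j}+\frac12|\dot v_j-z_j|_\V^2\d r\le\frac{1+\|\dot v_j\|_1}j\to0.
\end{equation}
Moreover
\begin{equation*}
\frac{\mathrm d}{\mathrm dr}\frac12|\dot v_j|^2=\scal{F(t,v_j)-\xi_j+f_j}{\dot v_j}-\scal{\V z_j}{\dot v_j}\le C|\dot v_j|+\frac12|\dot v_j-z_j|_\V^2.
\end{equation*}
So $\|\dot v_j\|_\infty$ is bounded, and hence so is $\|\dot v_j\|_2$. Since $\bar g_j=f_j+\V(\dot v_j-z_j)$, \eqref{frozen} follows from \eqref{gap} and the Cauchy--Schwarz inequality.

Suppose finally that $\V=0$ and $c_t^{\M,0}(u_1,u_2)=\Delta$. The function $p(v,w):=\RR(v)+2|v|\dist(w,K^*)$ belongs to $RCP_0$. So there are $v_j\in\mathcal A(u_1,u_2)$ with $\|\ddot v_j\|_\infty\le\overline C$ and $\int p(\dot v_j,w_j)\d r\to\Delta$. They satisfy \eqref{A1}, since $p\ge\RR$ and $\|\dot v_j\|_\infty^2\le2\overline C\|\dot v_j\|_1$. Let $\xi_j$ be the projection of $w_j$ onto $K^*$. Then $\bar g_j=\xi_j-w_j$, and the integrand in \eqref{frozen} is at most $p(\dot v_j,w_j)-\scal{w_j}{\dot v_j}$. We conclude by \eqref{work}.
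\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, parts {\rm(IV)} and {\rm(V)}]
Let $u\in\mathcal S$. By (P2) and (P3), $\st'=0$ a.e. in the set where $F(\st,\su)\notin K^*$, so the image of this set under $\st$ is negligible. Thus $F(t,u(t))\in K^*$ for a.e. $t$. By continuity we get \eqref{LS}, and also $F(t,u^+(t))\in K^*$ for $t<T$. By Lemma~\ref{lem:PS}(ii), Remark~\ref{rmk:C} and Proposition~\ref{prop:jump}(ii), both $\cc_t$ and $c_t^{\M,\V}$ equal $\Delta_t$ at $(u^-(t),u^+(t))$ for every $t\in J_u^{\rm e}$. The complement of $\Pi$ is contained in $Z$, so the right-hand side of \eqref{defect} vanishes by (P2). Hence $u$ is both an IEV and an IVV solution.

Conversely, let $u$ be an IEV solution, or let $\V=0$ and $u$ be an IVV solution continuous at $T$. It remains to show that $u\in\mathcal S$. Let $t\in J_u^{\rm e}$. Then $t<T$, and $F(t,u^+(t))\in K^*$ by \eqref{LS}. By \eqref{EB} with $t_1=t_2=t$ and Proposition~\ref{prop:jump}(iii), there is a transition $(t,\su_t,\sq_t)$ from $u^-(t)$ to $u^+(t)$, of length $S_t$. By Lemma~\ref{lem:PS}(i) and \eqref{EB}, $\sum_tS_t<+\infty$. For $t\notin J_u^{\rm e}$ we use the trivial transition at $u^+(t)$, with $S_t=0$. Define
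\begin{equation*}
s^-(t):=t+V_\RR(u_{\rm co};0,t)+\sum_{t'<t}S_{t'},\qquad s^+(t):=s^-(t)+S_t,\qquad S:=s^+(T).
\end{equation*}
The intervals $[s^-(t),s^+(t)]$ form a partition of $[0,S]$. On each of them we set
\begin{equation*}
(\st,\su,\sq)(s):=\big(t,\su_t(s-s^-(t)),\sq_t(s-s^-(t))\big).
\end{equation*}
An increment of $\su$ is the sum of an increment of $u_{\rm co}$ and of increments along transitions. By subadditivity,
\begin{equation*}
\st(b)-\st(a)+\RR(\su(b)-\su(a))\le b-a\quad\text{for }a<b.
\end{equation*}
So $(\st,\su)$ is a parametrization of $u$ with $\st'+\RR(\su')\le1$. By Lemma~\ref{lem:param}, the integral of $\st'+\RR(\su')$ is $T+V_\RR(u_{\rm co};0,T)+\sum_tS_t=S$, which gives (P1).

By \eqref{energyPS} we have $\|\sq_t\|_\infty^2\le CS_t$. Hence $\sq$ is continuous, being a uniform limit of finite sums of continuous functions. Property (P3), and property (P2) inside $\Pi$, are inherited from the transitions. Outside $\Pi$ we have $F(\st,\su)\in K^*$ a.e. by \eqref{LS}, so the integrand on the right of \eqref{defect} is nonnegative. Its integral vanishes by \eqref{EB}. This proves (P2).
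\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, parts {\rm(I)} and {\rm(III)}]
(I) Let $\|f^\eps\|_\infty\le\alpha_*/2$. Testing \eqref{dyn} with $\dot u^\eps$ shows that
\begin{equation*}
H(t):=\frac{\eps^2}2|\dot u^\eps(t)|^2+\E(t,u^\eps(t))+\frac12\int_0^t\RR(\dot u^\eps)
\end{equation*}
satisfies $\dot H\le\beta(H)m$. By \eqref{gronwall}, $H$ is bounded uniformly in $\eps$. So $v_j(r):=u^{\eps_j}(\eps_jr)$ satisfies \eqref{A1}. It solves \eqref{approx} with $\xi_j\in\partial\RR(\dot v_j)$ and $g_j(r)=f^{\eps_j}(\eps_jr)$, so \eqref{A2} holds too. We conclude by Corollary~\ref{cor:comp} and (IV).

(III) By (IV), $u$ comes from a parametrized solution. Apply Proposition~\ref{prop:rec} with $\eta=\eta(\eps)\to0$ so slowly that $\eps L_{\eta(\eps)}\to0$, and put $u^\eps(t):=v(t/\eps)$ for $t\in[0,T]$. By \eqref{rec1}--\eqref{rec3} and the uniform continuity of $F$ on compact sets, $u^\eps$ has the required initial data and solves the inclusion with $\|f^\eps\|_\infty\to0$. If $t\notin J_u$, then $\st^{-1}(t)$ is a single point $s$, by Lemma~\ref{lem:PS}(ii). So \eqref{rec2} gives $\sigma(t/\eps)\to s$ and $u^\eps(t)\to\su(s)=u(t)$.
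\end{proof}

\section{Incremental minimization scheme}\label{sec:discr}

We prove part (II) of Theorem~\ref{main}, omitting the index $j$. Set
\begin{equation*}
h:=\frac\tau\eps,\qquad n:=\frac T\tau,\qquad t^k:=k\tau,\qquad q^k:=\frac{u^k-u^{k-1}}h,\qquad F^k:=F(t^k,u^k).
\end{equation*}
Then $h\to0$ and $q^0=\eps u_1^\eps\to0$. The function in \eqref{scheme} is continuous and coercive, and each of its minimizers satisfies
\begin{equation}\label{EL}
\frac{q^k-q^{k-1}}h+(\V+h\B)q^k+\xi^k=F^k\quad\text{for some }\xi^k\in\partial\RR(q^k).
\end{equation}

\subsection{A priori estimates}
Minimality shows that each step has length $O(h)$. On such steps the error in the chain rule is absorbed by dry friction, which makes $\Lambda$-convexity unnecessary.

\begin{prop}\label{prop:bounds}
For $j$ large,
\begin{equation*}
\max_{0\le k\le n}\big(|u^k|+|q^k|\big)+\sum_{k=0}^nh|q^k|\le C,\qquad\max_{1\le k\le n}|q^k-q^{k-1}|\le Ch.
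\end{equation*}
\end{prop}

\begin{proof}
Put $H^k:=\frac12|q^k|^2+\E(t^k,u^k)+\frac12\sum_{i=1}^kh\RR(q^i)$. Choose $\overline H$ with $G(\overline H)\ge\sup_jG(H^0)+\|m\|_1$, and let
\begin{equation*}
Q:=2\sqrt{2\overline H},\qquad\rho:=\sup_j|u^0|+2\overline H/\alpha_*.
\end{equation*}
Let $\omega$ be a modulus of continuity of $F$ on $[0,T]\times\{|x|\le\rho+1\}$. Take $j$ so large that $hQ\le1$ and $\omega(hQ)\le\alpha_*/2$. We prove by induction that
\begin{equation}\label{induction}
G(H^k)\le G(H^0)+\int_0^{t^k}m\d t.
\end{equation}
Assume this for $k-1$; in particular $|u^{k-1}|\le\rho$. Apply \eqref{gronwall} on $[t^{k-1},t^k]$ to the function
\begin{equation*}
\widetilde H(t):=H^{k-1}+\E(t,u^{k-1})-\E(t^{k-1},u^{k-1})\ge\E(t,u^{k-1}).
\end{equation*}
We see that $G(\widetilde H(t^k))$ is bounded by the right-hand side of \eqref{induction}. So $\widetilde H(t^k)\le\overline H$, and it suffices to show that $H^k\le\widetilde H(t^k)$.

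Comparing $u^k$ with the competitor $u^{k-1}$ in \eqref{scheme}, we find
\begin{equation*}
\frac12|q^k-q^{k-1}|^2\le\frac12|q^{k-1}|^2+\E(t^k,u^{k-1})\le\overline H.
\end{equation*}
Hence $|q^k|\le Q$ and $|u^k-u^{k-1}|\le hQ$. By the choice of $j$,
\begin{equation*}
\E(t^k,u^k)-\E(t^k,u^{k-1})\le-h\scal{F^k}{q^k}+\omega(hQ)h|q^k|\le-h\scal{F^k}{q^k}+\frac h2\RR(q^k).
\end{equation*}
On the other hand, testing \eqref{EL} with $hq^k$ gives
\begin{equation*}
\frac12|q^k|^2-\frac12|q^{k-1}|^2+h\RR(q^k)\le h\scal{F^k}{q^k}.
\end{equation*}
The sum of the last two inequalities is $H^k\le\widetilde H(t^k)$. This proves \eqref{induction}, and with it the first bound. The second follows from \eqref{EL}.
\end{proof}

\subsection{The convergence result}

\begin{proof}[Proof of Theorem~\ref{main}, part {\rm(II)}]
Let $v\in W^{2,\infty}(0,T/\eps;X)$ be such that $v(0)=u^0$ and $\dot v$ is the piecewise affine function with $\dot v(kh)=q^k$. Up to the change of time scale, this is the quadratic interpolant of \cite{RSS}. One has $v(kh)=u^k+\frac h2(q^0-q^k)$. So Proposition~\ref{prop:bounds} yields \eqref{A1} and
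\begin{equation*}
|v(r)-u^k|+|\dot v(r)-q^k|+|v(r)-\widehat u_{\tau,\eps}(\eps r)|\le Ch\quad\text{for }r\in I_k:=((k-1)h,kh].
\end{equation*}
By \eqref{EL}, equation \eqref{approx} holds on $I_k$ with $\xi:=\xi^k$ and
\begin{equation*}
g:=F^k-F(\eps r,v)+\V(\dot v-q^k)-h\B q^k.
\end{equation*}
Thus $\|g\|_\infty\to0$, which gives the second condition in \eqref{A2}.

We check the first one. The convex function $q\mapsto\RR(q)-\scal{\xi^k}q$ vanishes at $q^k$, so
\begin{equation*}
\int_{I_k}\RR(\dot v)-\scal{\xi^k}{\dot v}\d r\le\frac h2D^k,\qquad D^k:=\RR(q^{k-1})-\RR(q^k)+\scal{\xi^k}{q^k-q^{k-1}}.
\end{equation*}
Let $N^k:=\RR(q^k)+\frac12|q^k|^2_{\V+h\B}-\scal{F^k}{q^k}$; these numbers are uniformly bounded. Testing \eqref{EL} with $q^k-q^{k-1}$, we get
\begin{align*}
D^k&\le\RR(q^{k-1})-\RR(q^k)+\scal{F^k-(\V+h\B)q^k}{q^k-q^{k-1}}\\
&\le N^{k-1}-N^k+\scal{F^{k-1}-F^k}{q^{k-1}}.
\end{align*}
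Summation over $k$ gives
\begin{equation*}
\int_0^{T/\eps}\RR(\dot v)-\scal\xi{\dot v}\d r\le Ch+\omega(\tau+hQ)\sum_{k=0}^{n-1}h|q^k|\to0.
\end{equation*}
We conclude by Corollary~\ref{cor:comp} and part (IV).
\end{proof}

\section{Optimality of the results}\label{sec:opt}

All the energies in the examples below are smooth, independent of time and have bounded second derivatives. So they also satisfy the additional assumptions made for the scheme in \cite{RSS}.

\subsection{The unregularized costs}
We first answer the question of \cite[Remark 3.9]{RSS}.

\begin{prop}\label{prop:counter}
Let $\ker\V\ne\{0\}$, let $\RR$ satisfy {\rm(R1)}, and let $t_*\in(0,T)$. There are an energy and solutions of \eqref{dyn}, with $f^\eps=0$, $u_0^\eps\to0$ and $\eps u_1^\eps\to0$, which converge pointwise to an IEV solution $u$ such that
\begin{equation*}
c_{t_*}^{\M,p_\V}(u^-(t_*),u^+(t_*))>\Delta_{t_*}(u^-(t_*),u^+(t_*)).
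\end{equation*}
The same inequality holds for $\cc_{t_*}^0$. So \eqref{EB} fails for both costs.
\end{prop}

\begin{proof}
Fix a unit vector $e\in\ker\V$, an element $\xi\in\partial\RR(e)$, and $\rho>2\pi\alpha^*/\alpha_*$. Let $\E\ge0$ be smooth, constant outside a compact set, and such that
\begin{equation*}
\E(x)=C+\cos\scal xe-\scal\xi x,\quad\text{hence}\quad F(x)=\xi+e\sin\scal xe,\qquad\text{for }|x|\le\rho.
\end{equation*}
The increasing function $\theta(r):=4\arctan(\exp r)$ solves $\ddot\theta=\sin\theta$. So $u^\eps(t):=\theta((t-t_*)/\eps)e$ solves \eqref{dyn} with $f^\eps=0$, and its initial data are as required. The limit $u$ is an IEV solution by Theorem~\ref{main}. It jumps from $0$ to $2\pi e$ at $t_*$, and the energy drop is $2\pi\RR(e)<\alpha_*\rho$.

Let $v\in\mathcal A(0,2\pi e)$ satisfy $\int_0^Lp_\V(\dot v,w_v)\d r<+\infty$, and suppose that $|v|\le\rho$ everywhere. Then $w_v\in K^*+\V X$ a.e., so $\scal{w_v}e\le\RR(e)=\scal\xi e$. For $y(r):=\scal{v(L-r)}e$ this means that
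\begin{equation*}
\ddot y\ge\sin y,\qquad y(0)=2\pi,\qquad\dot y(0)=0.
\end{equation*}
The functions $\psi_\pm:=\dot y\pm2\sin(y/2)$ vanish at $0$ and satisfy $\dot\psi_\pm\ge\pm\cos(y/2)\psi_\pm$. So both are nonnegative, and $2\dot y=\psi_++\psi_-\ge0$. This contradicts $y(L)=0$.

Therefore $v$ leaves the ball of radius $\rho$, and $\int p_\V(\dot v,w_v)\d r\ge\int\RR(\dot v)\d r\ge\alpha_*\rho$. Since $\Psi(v)+\Psi^*(w)\ge p_\V(v,w)$, the same bound holds for $\cc^0_{t_*}$.
\end{proof}

\begin{rmk}
The obstruction lies in the class of competitors, which must have finite duration. Along a transition, $p_\V(\su',F(t,\su))=\RR(\su')$ a.e. in $Z$, and $p_\V(\dot v,w_v)=\RR(\dot v)+|\dot v|_\V^2$ on flights. So, by \eqref{energyPS}, at each jump of an IEV solution
\begin{equation*}
\Delta_t(u^-(t),u^+(t))=\int_Zp_\V(\su',F(t,\su))\d s+\sum_{\text{flights }v}\int p_\V(\dot v,w_v)\d r,
\end{equation*}
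where $Z$ and the flights are those of the transition at time $t$. In this form $p_\V$ needs no regularization.
\end{rmk}

\begin{rmk}\label{rmk:T}
In the example above take $X=\R$, $\V=0$, $\RR=|\cdot|$, $e=1$ and $t_*=T$. The pointwise limit jumps from $0$ to $\pi$ at $T$. If it were an IVV solution, then, $\E$ being autonomous, Proposition~\ref{prop:jump}(iii) would give a transition from $0$ to $\pi$, of length at most $\E(0)-\E(\pi)=\pi+2$. However, $F>1$ in $(0,\pi)$, so $\sq$ is strictly increasing while $\su\in(0,\pi)$. After its last visit to $0$ the transition is therefore a flight with $\dot v>0$ and $\frac12\dot v^2\ge1-\cos v$, which cannot stop before $2\pi>\pi+2$. So the final time must be excluded from the convergence statement, here as well as in \cite[Theorem 3.10]{RSS}.
\end{rmk}

With full viscosity and Lipschitz forces, the limit in $\delta$ is superfluous.

\begin{prop}
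If $\V$ is positive-definite and each $F(t,\cdot)$ is locally Lipschitz, then replacing $\cc_t$ by $\cc_t^0$ does not change the set of IEV solutions.
\end{prop}

\begin{proof}
We have $\Delta_t\le\cc_t\le\cc_t^0$. By Proposition~\ref{prop:jump}, it suffices to prove $\cc_t^0(u_1,u_2)\le\Delta_t(u_1,u_2)$ when $F(t,u_2)\in K^*$ and there is a transition from $u_1$ to $u_2$. We call $\int\Psi(\dot v)+\Psi^*(w_v)\d r$ the action of $v$, and note that $\Psi^*\le C\dist^2(\cdot,K^*)$. The set $Z_0:=\{s\in Z\mid F(t,\su(s))\in K^*\}$ is closed and contains $S$. Fix $\kappa>0$.

Consider one of the finitely many components of $[0,S]\setminus Z_0$ longer than $\kappa$, with endpoints $a<b$. By Lemma~\ref{lem:PS}(iii), each compact subinterval $[a',b']$ of it is covered in finite time by a solution of \eqref{flight}. The action of this solution is $\int_{a'}^{b'}\RR(\su')+\scal{\V\sq}{\su'}\d s$. Join its ends to $\su(a)$ and $\su(b)$, taken at rest, by cubic arcs of unit duration which match positions and velocities. (If $a=0\notin Z_0$, take $a'=0$ and omit the first arc.) The actions of these arcs vanish as $a'\to a$ and $b'\to b$, because the corresponding endpoints lie in $Z_0$.

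The rest of $[0,S]$ can be divided by points of $Z_0$ into finitely many intervals $[a,b]$ of length at most $3\kappa$. For each of them we use $v(r):=\su(a)+\phi(r)(\su(b)-\su(a))$, $r\in[0,1]$. Since $|w_v-F(t,\su(a))|\le C(b-a)$, its action is at most $\int_a^b\RR(\su')\d s+C(b-a)^2$. Concatenating all these curves and using \eqref{energyPS}, we obtain $\cc_t^0(u_1,u_2)\le\Delta_t(u_1,u_2)+C\kappa S$. We let $\kappa\to0$.
\end{proof}

\subsection{The time step and the size of the viscosity}

\begin{prop}\label{prop:osc}
Let $X=\R$, $\RR=|\cdot|$, $\V=\nu\in[0,2)$, $\E(x)=\frac12(x-1)^2$, $u_0^\eps=u_0=-1$, $u_1^\eps=0$ and $\overline C\ge1$.
\begin{itemize}
\item[\rm(i)] Every IEV solution equals $x_\nu:=\exp(-\pi\nu/\sqrt{4-\nu^2})$ a.e.
\item[\rm(ii)] If $\nu>0$, then for every $x\in(0,1)$ the function equal to $-1$ at $t=0$ and to $x$ in $(0,T]$ is an IBV solution.
\item[\rm(iii)] If $\nu=0$ and $(\tau_j,\eps_j)\to(0,0)$, then, for any $\B\ge0$, the interpolants $\widehat u_{\tau_j,\eps_j}$ converge a.e. to an IVV solution if and only if $\tau_j/\eps_j\to0$.
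\end{itemize}
\end{prop}

\begin{proof}
(i) Since $F(-1)=2\notin K^*=[-1,1]$, Lemma~\ref{lem:PS}(iii) shows that a parametrized solution begins with a flight leaving $-1$ at a finite time. This flight moves to the right and solves $\ddot v+\nu\dot v+v=0$, so it stops at $x_\nu\in(0,1]$. As $|F(x_\nu)|<1$, identity \eqref{energyPS} shows that $\su$ is constant afterwards.

(ii) Along this flight $\dot v^2+\ddot v^2$ is nonincreasing, so $|\ddot v|\le1$. Thus the function with value $x_{\nu'}$ in $(0,T]$ is an IBV solution for the viscosity $\nu'\in(0,2)$. But $p_{\nu'}=p_\nu$, and $x_{\nu'}$ ranges over $(0,1)$.

(iii) An IVV solution remains one if it is made continuous at $T$. So, by (i) and Theorem~\ref{main}(V), every IVV solution equals $1$ a.e. Sufficiency now follows from Theorem~\ref{main}(II).

For necessity, let $h=\tau_j/\eps_j\ge h_0>0$ along a subsequence. Equation \eqref{EL} reads
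\begin{equation*}
\frac{q^k-q^{k-1}}h+h\B q^k+(\xi^k-1)+u^k=0,\qquad\text{with }(\xi^k-1)q^k\ge0.
\end{equation*}
Multiplying by $hq^k=u^k-u^{k-1}$, we get
\begin{equation*}
|q^k|^2+|u^k|^2+|u^k-u^{k-1}|^2\le|q^{k-1}|^2+|u^{k-1}|^2.
\end{equation*}
The first step is $u^1-u^0=(h^{-2}+1+\B)^{-1}\ge(h_0^{-2}+1+\B)^{-1}=:d$. Hence $|u^k|^2\le1-d^2$ for all $k\ge1$, and the interpolants stay away from $1$.
\end{proof}

The failure in (iii) is not tied to one dimension or to the absence of viscosity.

\begin{prop}
Let $X\ne\{0\}$, $\RR$, $\V$, $\B$ and $h_0>0$ be given, and let $u_0^\eps=u_1^\eps=u_0=0$. There is an energy for which no sequence $\widehat u_{\tau_j,\eps_j}$ with $\tau_j/\eps_j\ge h_0$ converges a.e. to an IVV solution.
\end{prop}

\begin{proof}
Choose $A$ with $2A>h_0^{-2}+h_0^{-1}\|\V\|+\|\B\|+2\alpha^*$. Let $\E\ge0$ be smooth, equal to $A$ for $|x|\le1/4$ and to $0$ for $|x|\ge1/2$.

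We first show that every IVV solution vanishes a.e. If $|u^+(t)|\le1/4$, then by \eqref{EB} there is no dissipation in $[0,t]$, so $u^+(t)=0$. Hence, unless $u^+\equiv0$, there is a jump from $0$ to some $u_2$ with $|u_2|>1/4$. Let $v\in\mathcal A(0,u_2)$, and let $r_1$ be the first time at which $|v|=1/4$. For $p\in RCP_\V$, \eqref{RCP} gives
\begin{equation*}
\int_0^Lp(\dot v,w_v)\d r\ge\int_0^{r_1}\RR(\dot v)\d r+\int_{r_1}^L\scal{w_v}{\dot v}\d r\ge\frac{\alpha_*}4+A-\E(u_2).
\end{equation*}
This contradicts \eqref{EB} at the jump.

Next, $|u^k|>1/4$ for all $k\ge1$. Otherwise we compare $u^k$ with $u^k\pm e$ in \eqref{scheme}, where $|e|=1$, and add the two inequalities. Since $\E(u^k\pm e)=0$, this gives $2A\le h^{-2}+h^{-1}|e|_\V^2+|e|_\B^2+2\alpha^*$, contrary to the choice of $A$.

Finally, an affine map $\ell$ on $[0,1]$ satisfies $\ell(1)=2\ell(\frac{1+x}2)-\ell(x)$ for all $x$. So, if $|\ell(1)|>1/4$, the set $\{|\ell|>1/12\}$ has measure at least $1/3$. Thus $|\widehat u_{\tau_j,\eps_j}|>1/12$ on a set of measure at least $T/3$, and the interpolants cannot converge to $0$ a.e.
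\end{proof}

\begin{rmk}
The forces $f^\eps$ cannot be dropped from Theorem~\ref{main}(III), even if the initial data are allowed to vary. Let $X=\R$, $\V=0$, $\RR=|\cdot|$, $u_0=0$, and $F=1$ on $[-1,2]$. Every continuous nondecreasing $u\colon[0,T]\to[0,1]$ with $u(0)=0$ is an IEV solution. If $u$ is a limit of solutions with $f^\eps=0$, the convergence is locally uniform in $[0,T)$ by Corollary~\ref{cor:comp}. Since $\ddot u^\eps\ge0$ as long as $u^\eps\in[-1,2]$, the function $u$ must then be convex.
\end{rmk}

\end{document}
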